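\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cehz}{c_{_{\rm EHZ}}}
\newcommand{\JK}{\|J\|_{K^{\circ}\to K}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A Short Proof of the Asymptotic Equivalence\\ of Symplectic Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Gluskin and Ostrover states that the Ekeland--Hofer--Zehnder
capacity and the cylindrical capacity of a centrally symmetric convex body in
$\R^{2n}$ are determined, within a factor of four, by the maximum of the
symplectic form on the polar body. In this note we prove their lower bound by
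one integration along a closed characteristic, and their upper bound by one
choice of symplectic basis. The same argument reduces the factor from four to
two. We also obtain an elementary proof of the sharp lower bound of Akopyan and
Karasev.
\end{abstract}

\section{Introduction}

Identify $\R^{2n}$ with $\C^n$ through the coordinates $z_j=q_j+ip_j$, and let
$J$ be multiplication by $i$. The symplectic form $\omega=dq\wedge dp$ and the
Euclidean inner product are then related by $\omega(u,v)=\langle Ju,v\rangle$,
and $J$ preserves both. Write $B^{2n}(r)$ for the open ball of radius $r$, and
put $Z^{2n}(r)=B^2(r)\times\C^{n-1}$. The following way of measuring sets goes
back to Gromov~\cite{G} and to Ekeland and Hofer~\cite{EH}.

\begin{definition}
A normalized symplectic capacity is a function $c$ from subsets of $\R^{2n}$ to
$[0,\infty]$ with three properties:

\noindent $(P1)$ \, $c(U)\le c(V)$ if a symplectic embedding, defined near $U$,
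sends $U$ into $V$,

\noindent $(P2)$ \, $c(rU)=r^2c(U)$ for $r>0$,

\noindent $(P3)$ \, $c(B^{2n}(1))=c(Z^{2n}(1))=\pi$.
\end{definition}

The cylindrical capacity $\overline c(U)$ is the infimum of $\pi r^2$ over all
$r$ for which $U$ can be sent into $Z^{2n}(r)$ as in $(P1)$. The axioms give
$c\le\overline c$ for every normalized capacity $c$. It was long conjectured
that all normalized capacities agree on convex bodies. Haim-Kislev and
Ostrover~\cite{HKO} disproved this with a body that has no center of symmetry.
The centrally symmetric case is, as far as we know, still open.

The capacity that we compare with $\overline c$ comes from dynamics. A closed
characteristic on the boundary of a smooth convex body $K$ is an embedded circle
$\gamma\subset\partial K$ tangent to the kernel of $\omega|_{T\partial K}$. Its
action is $A(\gamma)=\frac12\int\omega(\gamma,\dot\gamma)\,dt$. The
Hofer--Zehnder capacity is a normalized symplectic capacity which agrees on
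convex bodies with that of Ekeland and Hofer. It is denoted there by $\cehz$,
and for smooth $K$ it is given by
\begin{equation}\label{eq-ehz}
\cehz(K)=\min\{\,|A(\gamma)| \,:\, \gamma \text{ is a closed characteristic on }
\partial K\,\}
\end{equation}
(see~\cite{EH,HZ1,HZ}). As in~\cite{GO}, we take this classical description of
$\cehz$ as our starting point.

Gluskin and Ostrover proved the next statement with $4$ in place of
$2$~\cite[Theorem 1.4]{GO}.

\begin{theorem}\label{thm-weak}
If $K\subset\R^{2n}$ is a convex body with $K=-K$, then
$$\overline c(K)\le 2\,\cehz(K).$$
\end{theorem}

Their idea, which we keep, is to compare both capacities with a linear
invariant. For a convex body $K$ with the origin in its interior, let
$K^\circ=\{u : \langle x,u\rangle\le1 \text{ for all } x\in K\}$, and set
$$\JK=\max_{u,v\in K^\circ}\omega(u,v)=\max_{u,v\in K^\circ}|\omega(u,v)|>0.$$
The two maxima agree because $\omega$ is antisymmetric. Theorem~\ref{thm-weak}
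is contained in the following one.

\begin{theorem}\label{thm-main}
If $K\subset\R^{2n}$ is a convex body with $K=-K$, then
\begin{equation}\label{eq-main}
\frac{2}{\JK}\le\cehz(K)\le\overline c(K)\le\frac{4}{\JK}.
\end{equation}
The first two inequalities hold for every convex body with the origin in its
interior.
\end{theorem}

With $1$ in place of $2$ on the left, this is the main theorem of Gluskin and
Ostrover~\cite[Theorem 1.6 and Remark 1.7]{GO}. For the lower bound they find
two distant points on a closed characteristic, and so estimate its length in the
gauge of $K$. For the upper bound they estimate the area of a projection by the
Rogers--Shephard inequality, and optimize the result with the Hahn--Banach
theorem. Akopyan and Karasev~\cite{AK} (see also~\cite[Appendix]{BK}) pushed the
length estimate further, and raised the constant on the left to $2+1/n$ for
symmetric bodies. Their proof uses Clarke's dual action principle~\cite{Cl} to
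find a symmetric characteristic of least action, and then Sch\"affer's bound on
the length of symmetric curves on the sphere of a normed space~\cite{Sch}.

Thus the inequalities in~\eqref{eq-main} are known, and what we contribute is
the proof. It estimates the action directly, and uses none of the tools just
listed. We write the action $A$ of a closed characteristic as a double integral
of $\omega(\dot\gamma(s),\dot\gamma(t))$, and the trivial bound on the integrand
gives $2A\le\JK\,A^2$. For the upper bound, two vectors at which $\JK$ is
attained already enclose $K$ in a cylinder of the required size.

\begin{remark}{\rm
Expressing the action through pairs of velocities is a classical device. The
closest use of it that we know is Haim-Kislev's formula for the capacity of a
polytope~\cite[Theorem 1.1 and Corollary 1.2]{HK}, which is derived from
Clarke's principle. Estimating that formula term by term also gives the lower
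bound, with constant $1$ from its general version and $2$ from its symmetric
version. We work on the characteristic itself, so no duality is needed. The
constant $2$ comes from placing the base point in the middle of the period, and
requires no symmetry. Our upper bound is a shortcut through the argument
of~\cite{GO}, and rests on the same fact about symplectic bases. For similar
direct bounds on special bodies, see~\cite[Remark 4.2]{AAKO}
and~\cite[Lemma 12]{Og}.}
\end{remark}

A closer look at the same double integral recovers the constant of Akopyan and
Karasev, again without Clarke's principle or Sch\"affer's theorem.

\begin{theorem}[Akopyan--Karasev]\label{thm-sharp}
If $K\subset\R^{2n}$ is a convex body with the origin in its interior, then
$$\cehz(K)\ge\frac{2+1/n}{\JK}.$$
\end{theorem}

In~\cite{AK} this constant is stated for symmetric bodies. The two forms are
equivalent, since replacing $K$ by $K\cap(-K)$ does not change $\JK$.
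Berezovik~\cite{B} showed that equality occurs for every $n$, so $2$ is the best
dimension-free constant on the left of~\eqref{eq-main}. We prove
Theorem~\ref{thm-main} in Section~\ref{sec-proof}. Theorem~\ref{thm-sharp},
which is not needed for it, is proved in Section~\ref{sec-sharp}.

\medskip
\noindent{\bf Notations:} A convex body is a compact convex set with non-empty
interior, and it is called smooth if its boundary is smooth. From now on we
abbreviate $M=\JK$.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We begin with the lower bound.

\begin{proposition}\label{prop-lower}
If $K\subset\R^{2n}$ is a convex body with the origin in its interior, then
$\cehz(K)\ge 2/M$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-lower}}]
Suppose first that $K$ is smooth. For $x\in\partial K$, let $\nu(x)$ be the
outer normal, scaled so that $\langle x,\nu(x)\rangle=1$. By convexity,
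$\nu(x)\in K^\circ$. The kernel of $\omega$ on $T_x\partial K$ is spanned by
$J\nu(x)$, so any closed characteristic can be parametrized as a periodic
solution of $\dot\gamma=J\nu(\gamma)$. Then, for all $s$ and $t$,
\begin{equation}\label{eq-facts}
\omega(\gamma(t),\dot\gamma(t))=1
\qquad\text{and}\qquad
|\omega(\dot\gamma(s),\dot\gamma(t))|\le M.
\end{equation}
By the first relation, the action $A$ of $\gamma$ is positive and the period is
$2A$. Since $\dot\gamma$ integrates to zero over a period,
\begin{equation}\label{eq-key}
2A=\int_{-A}^{A}\omega\bigl(\gamma(t)-\gamma(0),\dot\gamma(t)\bigr)\,dt
=\int_{-A}^{A}\int_0^t\omega\bigl(\dot\gamma(s),\dot\gamma(t)\bigr)\,ds\,dt.
\end{equation}
By the second relation, the right-hand side is at most
$M\int_{-A}^A|t|\,dt=MA^2$. Hence $A\ge2/M$, and~\eqref{eq-ehz} gives the claim.

For general $K$ and $0<r<1$, take a smooth convex body $L$ with
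$rK\subset L\subset K$. Then $L^\circ\subset r^{-1}K^\circ$, so
$\cehz(K)\ge\cehz(L)\ge 2r^2/M$. Now let $r\to1$.
\end{proof}

Central symmetry enters only in the upper bound.

\begin{proposition}\label{prop-upper}
If $K\subset\R^{2n}$ is a convex body with $K=-K$, then $\overline c(K)\le4/M$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-upper}}]
Choose $u,v\in K^\circ$ with $\omega(u,v)=M$. The pair $u,\,v/M$ extends to a
symplectic basis, so some symplectic matrix $S$ sends the unit vectors of the
$q_1$- and $p_1$-axes to $u$ and $v/M$. The transpose $S^T$ is symplectic too,
and the $(q_1,p_1)$-coordinates of $S^Tx$ are $\langle x,u\rangle$ and
$\langle x,v\rangle/M$. As $K=-K$, both $|\langle x,u\rangle|$ and
$|\langle x,v\rangle|$ are at most $1$ on $K$. Therefore
\begin{equation}\label{eq-rect}
S^TK\subset R\times\C^{n-1},\qquad\text{where } R=[-1,1]\times[-1/M,1/M].
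\end{equation}
The rectangle $R$ has area $4/M$. Whenever $\pi r^2>4/M$, a neighborhood of $R$
embeds into $B^2(r)$ by a map preserving area and orientation. The product of
this map with the identity of $\C^{n-1}$ sends $S^TK$ symplectically into
$Z^{2n}(r)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-main}}]
The outer inequalities in~\eqref{eq-main} are Propositions~\ref{prop-lower}
and~\ref{prop-upper}. The middle one holds for every normalized capacity.
\end{proof}

\begin{remark}{\rm
The linearized capacity $\overline c_{\rm lin}(K)$ of~\cite{GO} is the infimum,
over affine symplectic images of $K$, of the area of the projection to the
$(q_1,p_1)$-plane. For symmetric $K$, the inclusion~\eqref{eq-rect} also gives
$\overline c_{\rm lin}(K)\le4/M\le2\,\cehz(K)\le 2\,\overline c(K)$. This
comparison appears in~\cite[Theorem 1.8]{GO} with the factor $4$.}
\end{remark}

\section{The Sharp Lower Bound}\label{sec-sharp}

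Here we prove Theorem~\ref{thm-sharp}. It rests on the following inequality,
which improves the trivial bound $1/2$ by taking the dimension into account.

\begin{proposition}\label{prop-sum}
Let $w_1,\dots,w_N\in\R^{2n}$ satisfy $|\omega(w_i,w_j)|\le1$ for all $i,j$. If
$\beta_1,\dots,\beta_N\ge0$ have sum $1$, then
$$Q(\beta):=\sum_{i<j}\beta_i\beta_j\,\omega(w_i,w_j)\le\frac{n}{2n+1}.$$
\end{proposition}

The first step of the proof, optimizing the weights, is borrowed from Motzkin
and Straus~\cite{MS}. The second is a dimension count in the spirit of
Sch\"affer's bound~\cite{Sch}.

\begin{proof}[{\bf Proof of Proposition~\ref{prop-sum}}]
We may assume that $\beta$ maximizes $Q$ on the simplex and, after discarding
some vectors, that all $\beta_i$ are positive. The partial derivatives
$$\partial_iQ=\sum_j\sgn(j-i)\,\beta_j\,\omega(w_i,w_j)$$
are then all equal, and their common value is $\sum_i\beta_i\,\partial_iQ=2Q$.
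Partition $[0,1]$ into consecutive intervals of lengths $\beta_1,\dots,\beta_N$,
and let $w$ be the function equal to $w_i$ on the $i$-th interval. Since
$\omega(w_i,w_i)=0$, we obtain
\begin{equation}\label{eq-row}
2Q=\int_0^1\sgn(s-t)\,\omega\bigl(w(t),w(s)\bigr)\,ds
\qquad\text{for every } t\in[0,1].
\end{equation}

Next, cut $[0,1]$ into $2n+1$ intervals of equal length. The integrals of $w$
over them are linearly dependent in $\R^{2n}$. Divide a non-trivial relation
among them by a coefficient of largest modulus. This yields a step function
$a:[0,1]\to[-1,1]$ with $\int_0^1a(s)w(s)\,ds=0$, which equals $1$ on some
interval $(x,y)$ of length $1/(2n+1)$. In particular, adding $\pm a(s)$ to
$\sgn(s-t)$ does not change the integral in~\eqref{eq-row}. Taking $t=x$ and
$t=y$, we get
$$2Q\le\int_0^1|\sgn(s-x)-a(s)|\,ds,\qquad
2Q\le\int_0^1|\sgn(s-y)+a(s)|\,ds.$$
Both integrands vanish on $(x,y)$. Outside $[x,y]$ the two signs agree, so the
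integrands add up to $2$. Hence $4Q\le2\bigl(1-\frac1{2n+1}\bigr)$, which is the
required inequality.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-sharp}}]
As in the proof of Proposition~\ref{prop-lower}, it suffices to treat smooth
$K$, and we keep the notation of that proof. By antisymmetry,~\eqref{eq-key}
says that $2A=I(-A)+I(0)$, where
$$I(b)=\iint_{b<s<t<b+A}\omega\bigl(\dot\gamma(s),\dot\gamma(t)\bigr)\,ds\,dt.$$
By~\eqref{eq-facts}, Proposition~\ref{prop-sum} applies to
$w_i=\dot\gamma(b+iA/N)/\sqrt M$ and $\beta_i=1/N$. For this choice
$MA^2Q(\beta)$ is a Riemann sum for $I(b)$, and letting $N\to\infty$ gives
$I(b)\le\frac{n}{2n+1}MA^2$. Thus $2A\le\frac{2n}{2n+1}MA^2$, that is,
$A\ge(2+1/n)/M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Akopyan, A., Karasev, R. {\it Estimating symplectic capacities from
lengths of closed curves on the unit spheres}, arXiv:1801.00242.

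\bibitem{AAKO} Artstein-Avidan, S., Karasev, R., Ostrover, Y. {\it From
symplectic measurements to the Mahler conjecture}, Duke Math. J. 163,
2003--2022, (2014).

\bibitem{B} Berezovik, M. {\it Symplectically self-polar polytopes of minimal
capacity}, Ann. Math. Qu\'ebec 49, 335--353, (2025).

\bibitem{BK} Berezovik, M., Karasev, R. {\it Symplectic polarity and Mahler's
conjecture}, arXiv:2211.14630.

\bibitem{Cl} Clarke, F. {\it A classical variational principle for periodic
Hamiltonian trajectories}, Proc. Amer. Math. Soc. 76, 186--188, (1979).

\bibitem{EH} Ekeland, I., Hofer, H. {\it Symplectic topology and Hamiltonian
dynamics}, Math. Z. 200, 355--378, (1989).

\bibitem{GO} Gluskin, E. D., Ostrover, Y. {\it Asymptotic equivalence of
symplectic capacities}, Comment. Math. Helv. 91, 131--144, (2016).
arXiv:1509.01797.

\bibitem{G} Gromov, M. {\it Pseudoholomorphic curves in symplectic manifolds},
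Invent. Math. 82, 307--347, (1985).

\bibitem{HK} Haim-Kislev, P. {\it On the symplectic size of convex polytopes},
Geom. Funct. Anal. 29, 440--463, (2019).

\bibitem{HKO} Haim-Kislev, P., Ostrover, Y. {\it A counterexample to Viterbo's
conjecture}, Ann. of Math. (2) 203, 603--622, (2026).

\bibitem{HZ1} Hofer, H., Zehnder, E. {\it A new capacity for symplectic
manifolds}, In: Analysis, et cetera, 405--427, Academic Press, Boston, 1990.

\bibitem{HZ} Hofer, H., Zehnder, E. {\it Symplectic Invariants and Hamiltonian
Dynamics}, Birkh\"auser, Basel, 1994.

\bibitem{MS} Motzkin, T. S., Straus, E. G. {\it Maxima for graphs and a new
proof of a theorem of Tur\'an}, Canad. J. Math. 17, 533--540, (1965).

\bibitem{Og} Oganesyan, V. {\it The Ekeland--Hofer--Zehnder capacity of rotated
$L_p$-ellipsoids}, arXiv:2609.37794.

\bibitem{Sch} Sch\"affer, J. J. {\it Geometry of Spheres in Normed Spaces},
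Marcel Dekker, New York, 1976.

\end{thebibliography}
\end{document}
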